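\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[The Hilbert Cube Conjecture]{The Hilbert Cube Conjecture and Sets with Identical Representation Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the even and the odd half of a Hilbert cube have no repeated elements, then they are two sets with the same sums of two distinct elements, multiplicities included. Chen and Lev asked whether all pairs of sets of nonnegative integers with this property arise in this way, and Kiss and S\'andor conjectured that they do. We disprove the conjecture. Every such pair is a Hilbert cube whose generators have uniquely determined signed multiplicities, and we construct two disjoint $64$--element sets for which one multiplicity is negative. Counterexamples of every size $2^l\ge 64$ follow, as do infinite ones with periodic union. We also construct arbitrarily large finite pairs, and continuum many infinite pairs, that cannot be obtained from any other pair by adjoining a generator.
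\end{abstract}

\subjclass[2020]{Primary 11B34. Secondary 11B13, 11C08.}
\keywords{Representation function, Hilbert cube, Moser's problem, cyclotomic polynomial.}
\maketitle

\section{Introduction}

Let $\N:=\{0,1,2,\dots\}$. The \emph{representation function} of a set $A\subseteq\N$ is
$$
R_A(n):=\#\{(a,a')\in A\times A:\ a<a',\ a+a'=n\}.
$$
Whether $R_A$ determines $A$ is a question going back to L.~Moser; see \cite{Fo} for its history. Selfridge and Straus \cite{SS} proved that it does for finite $A$, unless $|A|$ is a power of $2$. Lambek and Moser \cite{LM} split $\N$ into two sets with the same representation function, according to the parity of the binary digit sum.

We call $(C,D)$ a \emph{matched pair} if $C$ and $D$ are different nonempty subsets of $\N$, $R_C=R_D$, and $0\in C$. The last condition can always be achieved by a translation and an exchange of the two sets.

There is a standard way to produce matched pairs. Let $a_1<a_2<\cdots$ be a finite or infinite sequence of positive integers. Let $H_0$ (resp.\ $H_1$) consist of the sums of an even (resp.\ odd) number of distinct $a_i$'s. These are the two halves of the \emph{Hilbert cube} generated by the $a_i$'s. If no number occurs twice as an even sum, and none occurs twice as an odd sum, then $(H_0,H_1)$ is a matched pair \cite{CL,KS}. We call it a \emph{Hilbert pair}.

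Hilbert pairs are built by repeating one operation. Suppose that $R_A=R_B$, that $a\ge1$, and that the unions
\begin{equation}\label{double}
C:=A\sqcup(B+a),\qquad D:=B\sqcup(A+a)
\end{equation}
are disjoint, as the notation indicates. Then $R_C=R_D$. A matched pair of the form \eqref{double}, with $B=\emptyset$ allowed, will be called a \emph{double}, and any other matched pair will be called \emph{primitive}. Removing one generator shows that every Hilbert pair is a double.

Chen and Lev \cite{CL} raised the following question.

\medskip
{\bf (CL)} Is every matched pair a Hilbert pair?
\medskip

Kiss and S\'andor expected the answer to be yes, and stated this for infinite sets as \cite[Conjecture 2]{KS}.

\medskip
{\bf Hilbert Cube Conjecture.} Every matched pair of infinite sets is a Hilbert pair.
\medskip

The evidence in \cite{KS} consists of the cases $|C|=1,2,4$, and of the finite pairs whose elements satisfy certain growth conditions \cite[Theorem 4]{KS}. All sizes from $8$ on are left open there. The analogous problem for multisets has its own literature \cite{GFS,BBO,BL}. The additional requirement in {\bf (CL)} is that no element be repeated.

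We show that the answer to {\bf (CL)} is no and that the Hilbert Cube Conjecture is false, even for disjoint sets (Theorem \ref{main}). There are counterexamples of every size $2^l\ge64$, while there are none of size $8$. Moreover, the conjecture cannot be repaired by admitting further starting pairs for \eqref{double}: finite primitive pairs can be arbitrarily large (Theorem \ref{prim}), and there are continuum many infinite primitive pairs (Theorem \ref{infprim}). All the computations can be checked by hand.

Section 2 translates the problem into a functional equation. In Section 3 we solve this equation by signed Hilbert cubes, and in Section 4 we treat sets with eight elements. Section 5 contains the counterexample, and Section 6 is devoted to primitive pairs.

\section{Generating Functions of Matched Pairs}

For $A\subseteq\N$, write $A(x):=\sum_{a\in A}x^a$. A series or Laurent polynomial is called \emph{$0$--$1$} if all its coefficients lie in $\{0,1\}$. Given $C,D\subseteq\N$, we always put
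$$
u(x):=C(x)+D(x),\qquad h(x):=C(x)-D(x).
$$
Since $2\sum_nR_A(n)x^n=A(x)^2-A(x^2)$, we have the classical criterion \cite{LM}
\begin{equation}\label{fe}
R_C=R_D\iff h(x^2)=h(x)\,u(x).
\end{equation}
For a matched pair we have $h\ne0$ and $u(0)\neq0$. Comparing the orders of vanishing at $0$ in \eqref{fe} gives $h(0)\ne0$. Thus $0\notin D$ and $h(0)=u(0)=1$. The operation \eqref{double} multiplies $u$ by $1+x^a$ and $h$ by $1-x^a$.

The next lemma reduces the construction of two sets to the construction of one.

\begin{lem}\label{parity}
Let $e_n$, for odd $n\ge1$, be integers, not all zero. Suppose that $\prod_{n\ \mathrm{odd}}(1+x^n)^{e_n}$ is $0$--$1$, say equal to $U(x)$. Let $C$ and $D$ be the sets of even and of odd elements of $U$. Then:
\begin{itemize}
\item[(i)] $(C,D)$ is a matched pair, and $h=\prod_n(1-x^n)^{e_n}$;
\item[(ii)] if $(C,D)$ is a double, then $U=V\sqcup(V+a)$ for some $V\subseteq\N$ and some odd $a\geq 1$.
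\end{itemize}
\end{lem}

\begin{proof}
(i) We have $0\in C$, and the least $n$ with $e_n\ne0$ lies in $D$. Also $u(x)=U(x)$ and $h(x)=U(-x)=\prod(1-x^n)^{e_n}$, so \eqref{fe} holds.

(ii) In \eqref{double} we must have $0\in A$. Hence $a\in D$, and $a$ is odd. Since $C\cap D=\emptyset$, we may take $V:=A\cup B$.
\end{proof}

\section{Zeros and Signed Hilbert Cubes}

Question {\bf (CL)} has a positive answer once generators are allowed to have negative multiplicities. Product formulas of this kind belong to the theory of Moser's problem for multisets (cf.\ \cite{BBO,BL}), and we claim no novelty for the next statement. Its last assertion is the theorem of Selfridge and Straus.

\begin{thm}\label{signed}
Let $(C,D)$ be a matched pair.
\begin{itemize}
\item[(i)] There is a unique sequence of integers $(e_n)_{n\ge1}$ such that
\begin{equation}\label{prod}
h(x)=\prod_{n\ge1}(1-x^n)^{e_n},\qquad u(x)=\prod_{n\ge1}(1+x^n)^{e_n}.
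\end{equation}
\item[(ii)] $(C,D)$ is a Hilbert pair if and only if $e_n\ge0$ for all $n$.
\item[(iii)] If $C$ is finite, then only finitely many $e_n$ are nonzero, and $|C|=|D|=2^{l}$, where $l+1=\sum_ne_n$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Every series in $1+x\Z[[x]]$ can be written in exactly one way as $\prod(1-x^n)^{e_n}$, because the coefficient of $x^n$ determines $e_n$ once $e_1,\dots,e_{n-1}$ are known. The formula for $u=h(x^2)/h(x)$ follows.

(ii) For a Hilbert pair, \eqref{prod} holds with $e_n=1$ for the generators and $e_n=0$ otherwise. Conversely, let all $e_n$ be nonnegative, and list each $n$ exactly $e_n$ times. The coefficients of $C(x)=(u+h)/2$ and $D(x)=(u-h)/2$ count the even and the odd subsums of this list. They are at most $1$. Hence the list has no repetition, and $(C,D)$ is a Hilbert pair.

(iii) The set $D$ is finite as well, so $h$ is a polynomial. By \eqref{fe}, the square of a zero of $h$ is again a zero of $h$. Since $h(0)=1$, all the zeros are roots of unity. Thus $h$ is, up to sign, a product of cyclotomic polynomials, and so it is a finite product of integer powers of binomials $1-x^n$. Now \eqref{prod} gives $|C|+|D|=2^{\sum e_n}$. Therefore $\sum e_n\ge1$, and $|C|-|D|=h(1)=0$.
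\end{proof}

We call $e_n$ the \emph{multiplicity} of $n$ in $(C,D)$. By uniqueness, a single negative multiplicity rules out every Hilbert cube. A unique signed factorization is used in the same way in \cite{CEOZ} to rule out positive convolution square roots.

\section{Application to Sets with Eight Elements}

The first case left open in \cite{KS} has a positive answer. It is closely related to the study of eight-element multisets in \cite{GFS}.

We need two facts about the reflection group $W(F_4)$ acting on $\R^4$. First, it permutes the three orthogonal frames
$$
\{\pm\mathbf e_1,\dots,\pm\mathbf e_4\},\qquad
\{\tfrac12\varepsilon:\ \textstyle\prod\varepsilon_i=1\},\qquad
\{\tfrac12\varepsilon:\ \textstyle\prod\varepsilon_i=-1\},
$$
where $\varepsilon\in\{\pm1\}^4$. Second, the polynomials
$$
I_k(c):=\sum_{i<j}\big((c_i+c_j)^k+(c_i-c_j)^k\big),\qquad k=2,6,8,12,
$$
generate its ring of invariants \cite{Me}, and therefore separate its orbits.

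\begin{prop}\label{eight}
Every matched pair with $|C|=8$ is a Hilbert pair.
\end{prop}

\begin{proof}
Here $\sum e_n=4$. Put $S:=\sum ne_n$. By \eqref{prod}, $x^Sh(1/x)=h(x)$ and $x^Su(1/x)=u(x)$. Hence
$$
C-S/2=\{\pm c_1,\dots,\pm c_4\},\qquad D-S/2=\{\pm d_1,\dots,\pm d_4\}
$$
for some $c,d\in\R^4$. The sums of two distinct elements of $C-S/2$ are the numbers $\pm c_i\pm c_j$ ($i<j$) and four zeros. Thus $I_k(c)=I_k(d)$ for all $k$, and $d$ lies in the orbit of $c$.

It follows that $D-S/2$ consists of the inner products of $c$ with one of the three frames. This is not the first frame, since $C\ne D$. After changing the sign of $c_1$ if necessary, it is the second. With $\sigma:=\frac12\sum c_i$, the elements of $D-S/2$ are then $\pm\sigma$ and the six numbers $c_i+c_j-\sigma$.

Let $a_i:=\sigma-c_i$. The sums $\frac12\sum\varepsilon_ia_i$ with $\prod\varepsilon_i=1$ are exactly these eight numbers, and those with $\prod\varepsilon_i=-1$ are the numbers $\pm c_i$. No $a_i$ vanishes, since $C\neq D$. As $\min(C\cup D)=0\in C$, the sets $C$ and $D$ are the even and the odd half of the cube generated by $|a_1|,\dots,|a_4|$. These generators lie in $D$, so they are integers.
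\end{proof}

\section{A Counterexample to the Hilbert Cube Conjecture}

In view of Lemma \ref{parity} and Theorem \ref{signed}, we look for a $0$--$1$ product of binomials $1+x^n$, with $n$ odd, in which some exponent is negative. The negative exponent will come from
$$
\Phi(y):=1-y+y^2=\frac{1+y^3}{1+y}.
$$
Below, $[p,q]$ denotes an interval of integers.

\begin{ex}\label{ex64}
The polynomial
\begin{equation}\label{u64}
\begin{split}
u(x):={}&(1+x^3)(1+x^{11})(1+x^{17})(1+x^{23})\\
&\times(1+x^{39})(1+x^{57})(1+x^{81})(1-x^{51}+x^{102})
\end{split}
\end{equation}
is $0$--$1$. The even and the odd elements of its support $U\subseteq[0,333]$ form a matched pair of $64$--element sets which is not a Hilbert pair.
\end{ex}

\begin{proof}
Put $s:=x^3$. Then
$$
(1+x^{11})(1+x^{17})(1+x^{23})=(1+s^{17})+(x^{11}+x^{28})(1+s^2+s^4).
$$
The other four binomials have product $(1+s)(1+s^{13})(1+s^{19})(1+s^{27})=K(s)$, where
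$$
K=\{0,1,13,14,19,20,27,28,32,33,40,41,46,47,59,60\}.
$$
With $E(s):=(1+s^2+s^4)K(s)$, we get
$$
u(x)=(1+s^{51})K(s)+(x^{11}+x^{28})(1-s^{17}+s^{34})E(s).
$$
The numbers $0,11,28$ are distinct modulo $3$. So it suffices to check that $(1+s^{51})K(s)$ and $(1-s^{17}+s^{34})E(s)$ are $0$--$1$.

The first is $0$--$1$ because no two elements of $K$ differ by $51$. For the second, note that
$$
E(s)=(1+s+\dots+s^5)(1+s^{13}+s^{19}+s^{27}+s^{32}+s^{40}+s^{46}+s^{59}).
$$
Its coefficient $E_n$ equals $2$ for $n=32$, equals $1$ at the other points of
$$
[0,5]\cup[13,24]\cup[27,37]\cup[40,51]\cup[59,64],
$$
and vanishes elsewhere. For $0\le n\le49$, one reads off that $E_n-E_{n-17}+E_{n-34}$ equals $1$ on
$$
L:=[0,5]\cup[13,16]\cup\{23,24\}\cup[27,29]\cup\{32\}\cup[34,37]\cup\{42,43,47,48\}
$$
and $0$ otherwise. The remaining coefficients follow from the symmetry $n\mapsto98-n$. Thus $u$ is $0$--$1$, with support
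$$
U=\{3k,\,3k+153:\ k\in K\}\ \cup\ \{3n+11,\,3n+28:\ n\in L\cup(98-L)\}.
$$
By Lemma \ref{parity} we obtain a matched pair. Both sets have $u(1)/2=64$ elements. The multiplicity of $51$ is $-1$, so Theorem \ref{signed}(ii) shows that it is not a Hilbert pair.
\end{proof}

\begin{thm}\label{main}
For every $l\ge6$ there is a matched pair of disjoint sets of size $2^l$ which is not a Hilbert pair. There is also a matched pair of disjoint infinite sets, with periodic union, which is not a Hilbert pair. In particular, the answer to {\bf (CL)} is negative and the Hilbert Cube Conjecture is false.
\end{thm}

\begin{proof}
Start from Example \ref{ex64} and apply \eqref{double} successively with $a=334\cdot2^i$, $i=0,1,2,\dots$. Each shift exceeds all the elements present at that stage. So the operation is legitimate, and the two sets remain disjoint. After $l-6$ steps they have size $2^l$.

The increasing unions over all steps form an infinite matched pair with $C\cup D=U+334\,\N$. In every case the multiplicity of $51$ is still $-1$, and Theorem \ref{signed}(ii) applies.
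\end{proof}

\section{Primitive Pairs}

The pairs in Theorem \ref{main} all come from a single pair by doubling. We now place Example \ref{ex64} in an infinite family of primitive pairs. The construction also explains the cancellation in \eqref{u64}.

Fix an integer $m\ge1$ not divisible by $3$, and put
$$
n_0:=0,\qquad n_{i+1}:=4n_i+14,\qquad J:=n_m+3.
$$
Then $J\ge17$, $J$ is odd, and $J\equiv2m\not\equiv0\pmod3$. In two indeterminates $y,z$, let $\Phi:=\Phi(y)$ and
\begin{align*}
P&:=(1+yz)(y+z^2)=y+y^2z+z^2+yz^3,\\
Q&:=(1+z+z^2)P=Q_0+Q_1z+\dots+Q_5z^5,\\
G&:=\prod_{i=0}^{m-1}(1+yz^{n_i+5})(1+y^{-1}z^{2n_i+9}).
\end{align*}
Explicitly,
$$
Q_0=Q_5=y,\qquad Q_1=y+y^2,\qquad Q_2=Q_3=1+y+y^2,\qquad Q_4=1+y.
$$
The product $\Phi Q_j$ is $0$--$1$ except for $j=0$ and $j=5$. We will arrange copies of $Q$ in a closed ring, so that each of these two ends overlaps a neighboring copy. Three displacements will be used:
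$$
\alpha:=yz^5,\qquad\beta:=y^{-2}z^4,\qquad\gamma:=y^{-2}z^3.
$$

\begin{lem}\label{chain}
We have $G=w_1+\dots+w_N$, where $N=4^m$ and the $w_r$ are monomials with $w_1=1$, $w_2=\alpha$, $w_N=z^{n_m}$ and $w_{r+1}/w_r\in\{\alpha,\beta\}$.
\end{lem}

\begin{proof}
Call a sum of monomials a \emph{chain to $w$} if it begins with $1$, ends with $w$, and has all consecutive quotients in $\{\alpha,\beta\}$. If $F$ is a chain to $w$ and $v\in\{\alpha,\beta\}$, then $F\cdot(1+vw)$ is a chain to $vw^2$ which begins with $F$.

Apply this to a chain to $z^{n_i}$, first with $v=\alpha$ and then with $v=\beta$. The two new factors are $1+yz^{n_i+5}$ and $1+y^{-1}z^{2n_i+9}$. The result is a chain to $\alpha^2\beta z^{4n_i}=z^{n_{i+1}}$. The lemma follows by induction, starting from $F=1$.
\end{proof}

From now on we substitute
$$
y=x^{3J},\qquad z=x^6,\qquad\text{so that}\quad z^J=y^2.
$$
Since $J$ is odd, every Laurent polynomial in $x^3$ has a unique expression $\sum_{j=0}^{J-1}F_j(y)z^j$ with Laurent polynomials $F_j$. We call $F_j$ its \emph{column} $j$. The polynomial is $0$--$1$ if and only if all its columns are.

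\begin{lem}\label{ring}
The Laurent polynomials $X:=\Phi QG$ and $Y:=(1+y^3)PG$ are $0$--$1$.
\end{lem}

\begin{proof}
We have $\gamma w_N=y^{-2}z^J=1=w_1$. So the chain of Lemma \ref{chain} closes up, with one step $\gamma$, and goes exactly once around the $J$ columns. The steps $\alpha,\beta,\gamma$ advance by $5,4,3$ columns, respectively.

Each summand $w_rQ$ occupies six cyclically consecutive columns. Two consecutive steps advance by at least $7$, so a column is met by at most two summands, and these are consecutive. A single step advances by at most $5$, so $Q_0$ and $Q_5$ never stand alone in a column. Up to a power of $y$, the shared columns are as follows:
$$
\begin{array}{c|l}
\text{step}&\text{shared columns}\\ \hline
\alpha&Q_5+yQ_0=y+y^2\\
\beta&Q_4+y^{-2}Q_0=Q_5+y^{-2}Q_1=y^{-1}+1+y\\
\gamma&Q_3+y^{-2}Q_0=y^{-1}+1+y+y^2\\
&Q_4+y^{-2}Q_1=y^{-1}+2+y\\
&Q_5+y^{-2}Q_2=y^{-2}+y^{-1}+1+y
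\end{array}
$$
Hence every column of $QG$ is a power of $y$ times one of
$$
1+y,\qquad 1+y+y^2,\qquad 1+y+y^2+y^3,\qquad 1+2y+y^2.
$$
Multiplication by $\Phi$ turns these into
$$
1+y^3,\qquad 1+y^2+y^4,\qquad 1+y^2+y^3+y^5,\qquad 1+y+y^3+y^4.
$$
So $X$ is $0$--$1$.

Each summand $w_rP$ occupies four columns, with one monomial in each. The only shared column occurs at the step $\gamma$, and equals $y+y^{-1}$ up to a power of $y$. Since $(1+y^3)(y+y^{-1})$ is $0$--$1$, so is $Y$.
\end{proof}

Let $\mathcal A$ be the following list of $2m+5$ odd positive integers:
\begin{gather*}
J-6,\quad J,\quad J+6,\quad 3J+6,\quad 3J-12,\\
3J+6(n_i+5),\quad |3J-6(2n_i+9)|\qquad(0\le i<m).
\end{gather*}
Define
$$
u_m(x):=(1-x^{3J}+x^{6J})\prod_{a\in\mathcal A}(1+x^a).
$$
For $m=1$ this is the polynomial \eqref{u64}.

\begin{thm}\label{prim}
The polynomial $u_m$ is $0$--$1$, and its support $U_m$ is not of the form $V\sqcup(V+a)$ with $a\ge 1$ odd. Consequently, for every $m\geq1$ not divisible by $3$, there is a primitive matched pair of disjoint sets of size $4^{m+2}$.
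\end{thm}

\begin{proof}
The first three entries of $\mathcal A$ contribute
$$
(1+x^{J-6})(1+x^J)(1+x^{J+6})=(1+y)+(x^{J-6}+x^{2J-6})(1+z+z^2).
$$
The others contribute the binomial factors of $PG$, up to powers of $x^3$. Therefore, up to a power of $x^3$,
\begin{equation}\label{classes}
u_m=Y+x^{J-6}X+x^{2J-6}X.
\end{equation}
The three summands are supported on different residue classes modulo $3$. By Lemma \ref{ring}, $u_m$ is $0$--$1$.

Suppose that $U_m=V\sqcup(V+a)$ with $a$ odd. Then $a\in U_m$ and $u_m=(1+x^a)V(x)$. We first claim that
\begin{equation}\label{cand}
a\in\mathcal A\cup\{3J,9J\}.
\end{equation}
Since $J=4n_{m-1}+17$, the last entry of $\mathcal A$ is $3$, and all entries other than $3,J-6,J,J+6$ lie in $(2J,(9J+9)/2]$. Hence
$$
u_m\equiv(1+x^3)(1+x^{J-6})(1+x^J)(1+x^{J+6})\pmod{x^{2J}}.
$$
In particular, the odd elements of $U_m$ below $2J-3$ all belong to $\mathcal A$.

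Now $e^{\pi i/a}$ is a zero of $u_m$, so some member of $\mathcal A\cup\{9J\}$ is an odd multiple of $a$. If \eqref{cand} failed, we would get
$$
a\le\max\{(3J+3)/2,\ 9J/5\}<2J-3,
$$
and so $a\in\mathcal A$ after all. This proves \eqref{cand}.

Suppose next that $a\in\{J-6,J,J+6\}$. Then the part of $V(x)$ with exponents divisible by $3$ is a monomial times $\Phi PG$. But column $1$ of $\Phi PG$ is $y^2\Phi$, which has a negative coefficient.

In all remaining cases $3$ divides $a$. By \eqref{classes}, $X/(1+x^a)$ is then a Laurent polynomial with nonnegative coefficients. We exclude each possibility, writing quotients up to a monomial factor.
\begin{itemize}
\item $a\in\{3J,9J\}$. Every column of $X$ must vanish at $y=-1$. But column $3$ is $\Phi Q_3=1+y^2+y^4$.
\item $a=3J+6$. The quotient is $\Phi\,(1+z+z^2)(y+z^2)G$, whose column $3$ is $\Phi$.
\item $a=3J-12$. The quotient is $\Phi\,(1+z+z^2)(1+yz)G$. Before the substitution it has degree $J$ in $z$, with extreme terms $\Phi$ and $\Phi yz^J$. So its column $0$ is $(1+y^3)\Phi$.
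\item $1+x^a$ is one of the factors of $G$. Before the substitution the quotient has degree at most $n_m<J$ in $z$. So its column $0$ is $y\Phi$.
\end{itemize}
In the last three cases the indicated column has a negative coefficient. Thus no such $a$ exists. The final assertion follows from Lemma \ref{parity}, Theorem \ref{signed}(iii) and $u_m(1)=2^{2m+5}$.
\end{proof}

\begin{thm}\label{infprim}
There are continuum many primitive matched pairs of disjoint infinite sets.
\end{thm}

\begin{proof}
Let $U=U_1$, so that $\max U=333$. Choose any odd integers $M_0,M_1,\ldots>666$, and put $N_0:=1$ and $N_{i+1}:=M_iN_i$. Let $\mathcal U$ be the set of finite sums $\sum t_iN_i$ with digits $t_i\in U$. The digits are unique, and adding two elements of $\mathcal U$ produces no carries. In particular, $\mathcal U(x)=\prod_iu_1(x^{N_i})$. All $N_i$ are odd, so by Lemma \ref{parity} the even and the odd elements of $\mathcal U$ form a matched pair.

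Suppose this pair is a double. Then $\mathcal U=V\sqcup(V+a)$ with $a\in\mathcal U$ odd. So for every $w\in\mathcal U$, one of $w\pm a$ lies in $\mathcal U$.

If $a$ had nonzero digits in two places $i\neq j$, this would fail for $w=333N_i$. Indeed, digit $i$ of $w+a$ exceeds $333$, and digit $j$ of $w$ is smaller than that of $a$. Thus $a=tN_i$ for some $i$ and some odd $t\in U$.

Two elements of $\mathcal U$ that differ by $a$ then differ only in digit $i$. So the decomposition of $\mathcal U$ restricts to the subset $N_iU$, and gives $U=V'\sqcup(V'+t)$. This contradicts Theorem \ref{prim}.

Finally, the least element of $\mathcal U$ exceeding $333(N_0+\dots+N_i)$ is $3N_{i+1}$. Hence different sequences $(M_i)$ give different pairs.
\end{proof}

\begin{rem}
By \cite{KS}, Proposition \ref{eight} and Example \ref{ex64}, the smallest matched pair that is not a Hilbert pair has size $16$, $32$ or $64$. We have not determined which.
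\end{rem}

\end{document}
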